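\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{apptheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{re}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\D}{\Delta}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bTT}{\mathbb{T}^{\mathrm{log}}}
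\newcommand{\slog}{\sigma^{\mathrm{log}}}
\newcommand{\Oblog}{\mathrm{Ob}^{\mathrm{log}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\title{The Decomposition Theorem for Virtual Cycles via a Nodal Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janda and Li showed that a $(-1)$-shifted log function on a quasi-smooth derived log Deligne--Mumford stack $X$, whose log cosection is surjective along the boundary, splits the virtual cycle of $X$ into a reduced cycle and a boundary cycle.
We give a short proof that does not use cosection localization.
The log function defines a morphism from $X$ to the nodal stack $[\{tu=0\}/\bG_m]$, and the surjectivity hypothesis says exactly that this morphism is quasi-smooth.
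The preimages of the two branches are the two reductions, so the theorem is the virtual pullback of the fact that a node is the sum of its branches.
The proof does not need $X$ to be separated, and it also applies to virtual structure sheaves and to poles of higher order.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Enumerative invariants are integrals against virtual cycles \cite{LT98, BF97}.
A virtual cycle depends on a perfect obstruction theory, which often comes from a quasi-smooth derived enhancement \cite{STV15}.
When a moduli stack carries two such structures, one needs to compare the resulting cycles.
This happens in the logarithmic gauged linear sigma model of Chen--Janda--Ruan \cite{CJR21}.
Their compactified moduli stack has a \emph{canonical} virtual cycle, given by deformation theory, and a \emph{reduced} one, which recovers the Kiem--Li cosection localized cycle \cite{KL13} of the interior.
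The difference is a multiple of a virtual cycle on the boundary \cite[Theorem~6.5]{CJR21}.

Janda and Li \cite{JL26} found a general derived form of this comparison, their \emph{Decomposition Theorem for Virtual Cycles}.
The purpose of this paper is to show that their theorem is a pullback of the identity
\[
\operatorname{div}(tu) = \operatorname{div}(u) + \operatorname{div}(t).
\]

\subsection{Shifted Logarithmic Functions and the Node}

Let $\cA = [\bA^1/\bG_m]$, with universal line bundle $\cL$ and universal section $t$.
In \cite{JL26}, a derived log stack is a derived stack $X$ over $\cA$, its boundary $\D_X$ is the derived zero locus of $t$, and a $(-1)$-shifted log function is a morphism $w_\alpha\colon X \to L_\cA[-1]$ over $\cA$ to the total space of $\cL[-1]$.
Such a function determines new derived structures $X^\red$ on $X_\cl$ and $\D_X^\red$ on $(\D_X)_\cl$, and a log cosection $\slog$.
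We recall the definitions in Section~\ref{sec:defs}.

Let $u$ be the coordinate on a second affine line, and consider the \emph{node}
\[
\cN := \{tu = 0\} \subset \cA \times \bA^1, \qquad \text{with branches} \qquad \cN_1 := \{u=0\}, \quad \cN_2 := \{t=0\}.
\]
Setting $u=0$ turns the equation $tu=0$ into the equation $0=0$ in $\cL$.
In other words, the derived fiber of $u\colon \cN \to \bA^1$ over the origin is $L_\cA[-1]$.
Hence $w_\alpha$ gives a morphism $f\colon X \to \cN$.

\begin{theorem}[The Morphism to the Node, see Corollary~\ref{cor:branches} and Proposition~\ref{prop:qsmooth}]
\label{thm:intro-node}
Let $w_\alpha$ be a $(-1)$-shifted log function on a quasi-smooth derived log Deligne--Mumford stack $X$. Then
\[
X^\red \simeq X \times^h_{\cN} \cN_1, \qquad \D_X^\red \simeq X \times^h_{\cN} \cN_2 .
\]
Moreover, $f$ is quasi-smooth if and only if $\slog$ is surjective along $(\D_X)_\cl$.
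\end{theorem}

\subsection{The Decomposition of Virtual Cycles}

When $f$ is quasi-smooth, we can apply its virtual pullback to $[\cN] = [\cN_1] + [\cN_2]$.
This gives \cite[Theorems~0.2.1 and~0.2.2]{JL26}, without the separatedness assumed there.

\begin{theorem}[Decomposition Theorem of Janda--Li, see Theorem~\ref{thm:main}]
\label{thm:intro-main}
In the setting of Theorem~\ref{thm:intro-node}, suppose that $\slog$ is surjective along $(\D_X)_\cl$, and write $i\colon (\D_X)_\cl \hookrightarrow X_\cl$ for the inclusion.
Then $X^\red$ and $\D_X^\red$ are quasi-smooth, and their virtual cycles satisfy
\[
[X_\cl]^\vir = [X_\cl]^\red + i_*[(\D_X)_\cl]^\red .
\]
\end{theorem}

The only earlier proof that we know is that of \cite[Section~3]{JL26}, which follows \cite[Section~6]{CJR21}.
It applies the Kiem--Li theorem twice, to a meromorphic cosection for $X$ and to a reduced cosection for $X^\red$, and matches the two localized cycles away from the boundary.
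It then constructs a further, ``totally reduced'', virtual cycle on the complement of the degeneracy locus.
The remaining term is identified by unwinding the localized Gysin map and using the functoriality of virtual pullbacks.
Of these tools, we keep only virtual pullbacks \cite{Man12}.
Cone reduction, localized Gysin maps, the two auxiliary cosections and the totally reduced cycle are not needed.
They are replaced by a computation with three Koszul complexes of length one (Lemma~\ref{lem:node}).

Splitting a virtual cycle by pulling back the components of a reducible base is a well-known device in degeneration formulas \cite{Li02, ACGS20}.
The description of reduced theories by derived fiber products goes back to \cite{STV15}.
The tangent complex of $\cN$ over $\cA$ is the boundary complex $[\cO \to \cO(\D)]$ of \cite{CJR21, JL26}, and we were led to $\cN$ by the vector bundle models in \cite[Section~3.4]{JL26}; see Example~\ref{eg:local}.
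What is new here, to our knowledge, is the morphism $f$ and Theorem~\ref{thm:intro-node}.

\subsection{Plan of the Paper}

Section~\ref{sec:prelim} states the facts that we quote and recalls the definitions of \cite{JL26}. No result of that paper is used.
Section~\ref{sec:node} contains the computation on the node.
Section~\ref{sec:cycles} completes the proofs of Theorems~\ref{thm:intro-node} and~\ref{thm:intro-main}, and adds a version for virtual structure sheaves.
Appendix~\ref{app:poles} treats several boundary components and poles of higher order.

\subsection*{Conventions and Notations}

The ground field is $k = \bC$, and degrees are cohomological.
We write $Z_\cl$ for the classical truncation of $Z$, $\times^h$ for homotopy fiber products, and $\bL$ and $\bT$ for cotangent and tangent complexes.
Pullbacks of complexes are derived, and we use the letters $\cL$ and $t$ also for their pullbacks.
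Derived stacks are homotopically locally of finite presentation, so their cotangent complexes are perfect.
A morphism is \emph{quasi-smooth} if its tangent complex has Tor-amplitude $\le 1$.
This property is stable under composition and base change, and it can be tested on the fibers of the tangent complex at $k$-points.

Classical stacks are algebraic in the sense of \cite{LMB00}, and $A_*$ denotes the Chow groups of \cite{Kre99} with rational coefficients.
Accordingly, classical stacks and classical truncations are of finite type; see Remark~\ref{rmk:lft} for stacks that are only locally of finite type.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new.

\subsection{Virtual Cycles and Virtual Pullbacks}

Let $f\colon Z \to Y$ be a quasi-smooth morphism from a derived Deligne--Mumford stack to a classical Artin stack.
The natural map
\begin{equation}\label{eq:pot}
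\bL_{Z/Y}|_{Z_\cl} \longrightarrow \bL_{Z_\cl/Y}
\end{equation}
has cofiber $\bL_{Z_\cl/Z}$, which lies in degrees $\le -2$ \cite[Proposition~1.2]{STV15}.
It is therefore a relative perfect obstruction theory.
For $Y = \Spec k$, we denote its virtual cycle \cite{BF97} by $[Z]^\vir \in A_*(Z_\cl)$.

\begin{re}\label{rmk:smooth-base}
If $Y$ is smooth of pure dimension, then $Z$ is quasi-smooth and the virtual cycle of the relative theory \eqref{eq:pot} is again $[Z]^\vir$.
This is the usual comparison of relative and absolute obstruction theories; see \cite[Proposition~A.1]{BL00} and \cite[Proposition~3]{KKP03}.
\end{re}

Let $f\colon F \to G$ be a morphism of Deligne--Mumford type between classical stacks that are stratified by quotient stacks.
The stratification condition holds for quotient stacks and for Deligne--Mumford stacks \cite[Section~3.5]{Kre99}, which are the only cases we meet.
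A relative perfect obstruction theory $E_f \to \bL_{F/G}$ defines a homomorphism $f^!\colon A_*(G) \to A_*(F)$, the \emph{virtual pullback} \cite[Definition~3.7]{Man12}.
If $G$ has pure dimension, then $f^![G]$ is the relative virtual cycle, that is, the intersection of the intrinsic normal cone of $f$ with the zero section of $h^1/h^0(E_f^\vee)$.

\begin{theorem}[Manolache, {\cite[Theorems~4.1 and~4.8]{Man12}}]\label{thm:manolache}
Virtual pullbacks have the following properties.
\begin{enumerate}
\item[(1)] Let $j\colon G' \hookrightarrow G$ be a closed embedding, and let $j'\colon F' \hookrightarrow F$ and $f'\colon F' \to G'$ be the classical base changes of $j$ and $f$.
Give $f'$ the obstruction theory pulled back from $f$.
Then $f^! j_* = j'_* f'^!$.
\item[(2)] Let $f\colon F \to G$, $g\colon G \to H$ and $gf$ be as above.
Suppose that their obstruction theories form a morphism from a distinguished triangle $f^*E_g \to E_{gf} \to E_f$ to the triangle $f^*\bL_{G/H} \to \bL_{F/H} \to \bL_{F/G}$.
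Then $(gf)^! = f^! g^!$.
\end{enumerate}
\end{theorem}

For a quasi-smooth morphism $f\colon Z \to Y$ as above, $f^!\colon A_*(Y) \to A_*(Z_\cl)$ denotes the virtual pullback defined by \eqref{eq:pot}.
By an \emph{l.c.i.\ quotient} we mean a stack $[V/T]$, where $T$ is a torus and $V$ is a pure-dimensional affine local complete intersection scheme.

\begin{lemma}\label{lem:pullback}
Let $f\colon Z \to Y$ be a quasi-smooth morphism from a derived Deligne--Mumford stack to an l.c.i.\ quotient.
\begin{enumerate}
\item[(1)] $Z$ is quasi-smooth, and $f^![Y] = [Z]^\vir$.
\item[(2)] Let $j\colon Y' \hookrightarrow Y$ be a closed substack that is also an l.c.i.\ quotient.
Then $Z' := Z \times^h_Y Y'$ is quasi-smooth, and $f^! j_*[Y']$ is the pushforward of $[Z']^\vir$ along $Z'_\cl \hookrightarrow Z_\cl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $g\colon Y = [V/T] \to BT$ is representable and l.c.i.
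The identity of $\bL_{Y/BT}$ is thus a perfect obstruction theory for which the intrinsic normal cone is the whole vector bundle stack, so $g^![BT] = [Y]$.
The composite $gf$ is quasi-smooth, and hence so is $Z$.
The inclusion $Z_\cl \hookrightarrow Z$ induces a morphism from the cotangent triangle of $Z \to Y \to BT$, restricted to $Z_\cl$, to that of $Z_\cl \to Y \to BT$.
By Theorem~\ref{thm:manolache}(2) and Remark~\ref{rmk:smooth-base},
\[
f^![Y] = f^!g^![BT] = (gf)^![BT] = [Z]^\vir .
\]

(2) Since $\bL_{Z'/Y'} \simeq \bL_{Z/Y}|_{Z'}$, the base change $f'\colon Z' \to Y'$ is quasi-smooth and its obstruction theory is pulled back from that of $f$.
Apply Theorem~\ref{thm:manolache}(1), and then part (1) to $f'$.
\end{proof}

\subsection{Shifted Logarithmic Functions and Their Reductions}\label{sec:defs}

The definitions below are those of \cite[Sections~2.1, 2.2 and~3.1--3.3]{JL26}.
The section $t$ of $\cL$ cuts out $B\bG_m \subset \cA$. Put
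\[
L_\cA[-1] := \Spec_\cA \Sym (\cL^\vee[1]), \qquad \bA^1_\cA[-1] := \Spec_\cA \Sym (\cO_\cA[1]).
\]
Let $\tilde{s}\colon \bA^1_\cA[-1] \to L_\cA[-1]$ be multiplication by $t$, and let $z\colon B\bG_m \to L_\cA[-1]$ be the restriction of the zero section to $B\bG_m$.

For the rest of Sections~\ref{sec:prelim}--\ref{sec:cycles}, fix a quasi-smooth derived Deligne--Mumford stack $X$, a morphism $\alpha_X\colon X \to \cA$, and a morphism $w_\alpha\colon X \to L_\cA[-1]$ over $\cA$.
The boundary of $X$ is $\D_X := X \times^h_\cA B\bG_m$.

\begin{definition}\label{def:reductions}
The \emph{reductions} of $X$ and of $\D_X$ are the base changes of $\tilde{s}$ and $z$ along $w_\alpha$:
\[
X^\red := X \times^h_{L_\cA[-1]} \bA^1_\cA[-1], \qquad
\D_X^\red := X \times^h_{L_\cA[-1]} B\bG_m .
\]
We denote their projections to $X$ by $\theta$ and $\delta$, respectively.
\end{definition}

Both $L_\cA[-1]$ and $\bA^1_\cA[-1]$ have truncation $\cA$, and truncation preserves fiber products.
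So $\theta_\cl$ is the identity of $X_\cl$, and $\delta_\cl$ is the inclusion $i\colon (\D_X)_\cl \hookrightarrow X_\cl$.
When the reductions are quasi-smooth, the three cycles in Theorem~\ref{thm:intro-main} are
\[
[X_\cl]^\vir := [X]^\vir, \qquad [X_\cl]^\red := [X^\red]^\vir, \qquad [(\D_X)_\cl]^\red := [\D_X^\red]^\vir .
\]
In \cite{JL26} the last two are defined relative to the smooth stacks $\cA$ and $B\bG_m$, which gives the same cycles by Remark~\ref{rmk:smooth-base}.

The log tangent complex $\bTT_X := \bT_{X/\cA}$ is an extension of $\bT_X$ by $\alpha_X^*\bT_\cA[-1]$.
Both have Tor-amplitude in $[0,1]$, and hence so does $\bTT_X$.

\begin{definition}\label{def:cosection}
The differential of $w_\alpha$ over $\cA$ is a map $\bTT_X \to \cL[-1]$.
Restricting it to $X_\cl$ and taking $H^1$ gives the \emph{log cosection}
\[
\slog\colon \Oblog := H^1(\bTT_X|_{X_\cl}) \longrightarrow \cL|_{X_\cl}.
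\]
It is \emph{surjective along $(\D_X)_\cl$} if its restriction to $(\D_X)_\cl$ is surjective.
By Nakayama's lemma, this means that its fiber $\slog(x)$ is surjective at every $k$-point $x$ with $t(x)=0$.
\end{definition}

\section{The Node}\label{sec:node}

In this section, we show that $\tilde{s}$ and $z$ are base changes of the inclusions of the two branches of a node.

\subsection{Basic Setup}

\begin{definition}
Give $t$ weight $1$ and $u$ weight $0$. The \emph{node} is the classical stack
\[
\cN := \big[\Spec \big(k[t,u]/(tu)\big) \big/ \bG_m\big] \subset \cA \times \bA^1 .
\]
Its \emph{branches} are the closed substacks $j_1\colon \cN_1 := \{u=0\} \hookrightarrow \cN$ and $j_2\colon \cN_2 := \{t=0\} \hookrightarrow \cN$.
\end{definition}

The stacks $\cN$, $\cN_1 \cong \cA$ and $\cN_2 \cong B\bG_m \times \bA^1$ are l.c.i.\ quotients of dimension $0$.
Since $\cN$ is reduced and the branches are its irreducible components,
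\begin{equation}\label{eq:node}
[\cN] = j_{1*}[\cN_1] + j_{2*}[\cN_2].
\end{equation}

We will compute with commutative differential graded algebras $R$ over $k[t]$ that carry an additional weight grading.
Each of them gives a derived stack $[\Spec R/\bG_m]$ over $\cA$.
Generators listed after a semicolon have degree $-1$.
The sheaf $\cL^\vee$ corresponds to the free $k[t]$-module on a generator of weight $1$.
Hence $L_\cA[-1]$ and $\bA^1_\cA[-1]$ correspond to $k[t;\epsilon]$ and $k[t;\eta]$ with zero differential, where $\epsilon$ has weight $1$ and $\eta$ has weight $0$, and
\begin{equation}\label{eq:maps}
\tilde{s}^*\colon k[t;\epsilon] \to k[t;\eta], \quad \epsilon \mapsto t\eta;
\qquad\qquad
z^*\colon k[t;\epsilon] \to k, \quad t,\epsilon \mapsto 0 .
\end{equation}

\subsection{The Reductions as Preimages of the Branches}

\begin{lemma}\label{lem:node}
There is a morphism $\iota\colon L_\cA[-1] \to \cN$ over $\cA$ with the following properties.
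\begin{enumerate}
\item[(1)] It fits into two homotopy Cartesian squares
\[
\begin{tikzcd}
{\bA^1_\cA[-1]} \arrow[r, "\tilde{s}"] \arrow[d] & {L_\cA[-1]} \arrow[d, "\iota"] & {B\bG_m} \arrow[l, "z"'] \arrow[d] \\
{\cN_1} \arrow[r, "j_1"] & {\cN} & {\cN_2.} \arrow[l, "j_2"']
\end{tikzcd}
\]
\item[(2)] $\bT_{\cN/\cA}$ is the complex $[\cO \xrightarrow{t} \cL]$ in degrees $0$ and $1$, and the differential $\cL[-1] \to \iota^*\bT_{\cN/\cA}$ of $\iota$ is the inclusion of its term of degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $tu$, $u$ and $t$ are non-zero-divisors in $k[t,u]$.
So $\cN$, $\cN_1$, $\cN_2$ and the inclusions $j_1$, $j_2$ are presented by the following Koszul algebras and $k[t,u]$-algebra maps, where $\zeta$ has weight $1$:
\begin{align*}
R &= k[t,u;\epsilon], & \partial\epsilon &= tu; \\
R_1 &= k[t,u;\eta], & \partial\eta &= u, & j_1^*\colon R \to R_1, \quad \epsilon &\mapsto t\eta; \\
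R_2 &= k[t,u;\zeta], & \partial\zeta &= t, & j_2^*\colon R \to R_2, \quad \epsilon &\mapsto u\zeta .
\end{align*}
Both maps preserve weights and differentials, and they induce the quotient maps on $H^0$.

These algebras are bounded complexes of free $k[u]$-modules, so their derived fibers over $u=0$ are computed by setting $u=0$.
For $R$ we get $k[t;\epsilon]$ with zero differential.
Thus $L_\cA[-1] \simeq \cN \times^h_{\bA^1} \{0\}$, and we let $\iota$ be the projection to $\cN$.

(1) By the definition of $\iota$, the base change of $j_1$ or $j_2$ along $\iota$ is also obtained by setting $u=0$.
The map $j_1^*$ becomes the map $\tilde{s}^*$ of \eqref{eq:maps}.
The map $j_2^*$ becomes $k[t;\epsilon] \to k[t;\zeta]$, $\epsilon \mapsto 0$, with $\partial\zeta = t$.
Its composite with the quasi-isomorphism $k[t;\zeta] \to k$ is $z^*$.

(2) The algebra $R$ is semi-free over $k[t]$.
So $\bL_{R/k[t]}$ is freely generated by $d\epsilon$ and $du$, with differential $d\epsilon \mapsto t\,du$.
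Likewise $\bL_{k[t;\epsilon]/k[t]}$ is freely generated by $d\epsilon$.
The map induced by $\iota$ sends $d\epsilon \mapsto d\epsilon$ and $du \mapsto 0$.
Dualizing gives the claim.
\end{proof}

\begin{definition}
The \emph{morphism to the node} is $f := \iota \circ w_\alpha\colon X \to \cN$.
\end{definition}

\begin{corollary}\label{cor:branches}
The homotopy base changes of $j_1$ and $j_2$ along $f$ are $\theta\colon X^\red \to X$ and $\delta\colon \D_X^\red \to X$.
\end{corollary}

\begin{proof}
Paste the squares of Definition~\ref{def:reductions} onto those of Lemma~\ref{lem:node}(1).
\end{proof}

\section{Virtual Pullback from the Node}\label{sec:cycles}

We first determine when $f$ is quasi-smooth, and then pull back \eqref{eq:node}.

\subsection{Quasi-Smoothness via Logarithmic Cosections}

\begin{proposition}\label{prop:qsmooth}
The morphism $f\colon X \to \cN$ is quasi-smooth if and only if $\slog$ is surjective along $(\D_X)_\cl$.
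\end{proposition}

\begin{proof}
Let $x$ be a $k$-point of $X$.
By Lemma~\ref{lem:node}(2), the morphisms $X \to \cN \to \cA$ give a fiber sequence
\[
x^*\bT_{X/\cN} \longrightarrow x^*\bTT_X \longrightarrow \big[\,k \xrightarrow{t(x)} x^*\cL\,\big].
\]
The last two terms have cohomology only in degrees $0$ and $1$.
Hence the first term has no cohomology above degree $2$, and
\[
H^2(x^*\bT_{X/\cN}) = \coker\Big( H^1(x^*\bTT_X) \longrightarrow x^*\cL \big/ k\cdot t(x) \Big).
\]
Top cohomology commutes with pullback, so $H^1(x^*\bTT_X)$ is the fiber of $\Oblog$ at $x$.
By the chain rule for $f = \iota \circ w_\alpha$ and Lemma~\ref{lem:node}(2), the displayed map is $\slog(x)$ followed by the quotient map.
Its cokernel vanishes exactly when $t(x) \neq 0$ or $\slog(x)$ is surjective.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{theorem}[Decomposition Theorem of Janda--Li]\label{thm:main}
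Suppose that $\slog$ is surjective along $(\D_X)_\cl$.
Then $X^\red$ and $\D_X^\red$ are quasi-smooth, and
\[
[X_\cl]^\vir = [X_\cl]^\red + i_*[(\D_X)_\cl]^\red \quad \text{in } A_*(X_\cl).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:qsmooth}, $f$ is quasi-smooth.
Lemma~\ref{lem:pullback} and Corollary~\ref{cor:branches} show that $X^\red$ and $\D_X^\red$ are quasi-smooth, and that
\[
f^![\cN] = [X_\cl]^\vir, \qquad
f^!j_{1*}[\cN_1] = [X_\cl]^\red, \qquad
f^!j_{2*}[\cN_2] = i_*[(\D_X)_\cl]^\red .
\]
Now apply $f^!$ to \eqref{eq:node}.
\end{proof}

\begin{re}\label{rmk:lft}
If $X_\cl$ is only locally of finite type, we define its Chow group as the inverse limit of the Chow groups of its open substacks of finite type \cite[Appendix~A]{BS22}.
Reductions, virtual cycles and $i_*$ commute with restriction to open substacks, so Theorem~\ref{thm:main} holds in this case too.
\end{re}

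The same argument works for structure sheaves.
For a quasi-smooth derived Deligne--Mumford stack $Z$, the sheaves $H^n(\cO_Z)$ are coherent on $Z_\cl$, and only finitely many are nonzero.
The \emph{virtual structure sheaf} is the class $\cO^\vir_Z := \sum_n (-1)^n [H^n(\cO_Z)]$ in the Grothendieck group $G_0(Z_\cl)$ of coherent sheaves.

\begin{corollary}
There is a cofiber sequence $\delta_*\cO_{\D_X^\red} \to \cO_X \to \theta_*\cO_{X^\red}$ on $X$.
If $\slog$ is surjective along $(\D_X)_\cl$, then
\[
\cO^\vir_X = \cO^\vir_{X^\red} + i_*\cO^\vir_{\D_X^\red} \quad \text{in } G_0(X_\cl).
\]
\end{corollary}

\begin{proof}
Since $u$ has weight $0$, there is an exact sequence
\[
0 \longrightarrow j_{2*}\cO_{\cN_2} \overset{u}{\longrightarrow} \cO_{\cN} \longrightarrow j_{1*}\cO_{\cN_1} \longrightarrow 0 .
\]
Pull it back along $f$. Base change for affine morphisms and Corollary~\ref{cor:branches} give the cofiber sequence.
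Under the surjectivity hypothesis all three stacks are quasi-smooth, and the long exact sequence of cohomology sheaves gives the formula.
\end{proof}

The next example illustrates where the node comes from. It is not used in any proof.

\begin{example}[Local Model for Theorem~\ref{thm:main}]\label{eg:local}
We take the data of \cite[Section~3.4]{JL26}.
Let $M$ be a smooth variety, $D = \{t=0\}$ an effective Cartier divisor, and $s$ a section of a vector bundle $E$.
Let $\sigma\colon E \to \cO(D)$ be surjective along $D$, with $\sigma(s) = 0$.
The reduced bundle is
\[
E^\red := \ker\big( (\sigma, -t)\colon E \oplus \cO \longrightarrow \cO(D) \big).
\]
Adding a variable $u$ and the equation $u=0$ does not change the derived zero locus of $s$.
So we may replace $s$ by the section $(s,u)$ of $E \oplus \cO$ on $M \times \bA^1$.
Its image in $\cO(D)$ is $-tu$, so it lies in $E^\red$ precisely over
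\[
\{tu=0\} = (M \times \{0\}) \cup (D \times \bA^1).
\]
On the first piece it is the section $(s,0)$ of $E^\red$.
On the second piece it is the section $(s|_D,u)$ of $E^\red|_D = K \oplus \cO$, where $K := \ker(\sigma|_D)$, and here $u$ can be removed again.
In terms of localized Euler classes, the two pieces give the two terms of
\[
e(E,s) = e\big(E^\red,(s,0)\big) + i_*\, e(K, s|_D).
\]
For instance, let $M$ be a curve and $D'$ an effective divisor disjoint from $D$.
Take $E = \cO(D-D')$, $s=0$, and $\sigma$ the inclusion.
Then $E^\red \cong \cO(-D')$ and $K=0$, and the two terms are $-[D']$ and $[D]$. $\blacksquare$
\end{example}

\appendix
\section{Poles of Higher Order}\label{app:poles}

In the comparison formula of \cite{CJR21}, the boundary term is multiplied by the order of a pole.
In the derived setting, such a coefficient arises as the multiplicity of a branch.

Let $(\cL_a,t_a)$, for $1 \le a \le m$, be the universal line bundles and sections on $\cA^m$, and let $D_a := \{t_a = 0\} \subset \cA^m$.
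Fix positive integers $r_a$.
In this appendix, we put
\[
\cL := \bigotimes_a \cL_a^{\otimes r_a}, \qquad t := \prod_a t_a^{r_a}, \qquad L[-1] := \Spec_{\cA^m}\Sym(\cL^\vee[1]).
\]
Let $X$ be a quasi-smooth derived Deligne--Mumford stack with a morphism $w\colon X \to L[-1]$.
Define $X^\red$ as the base change along $w$ of $t\colon \bA^1_{\cA^m}[-1] \to L[-1]$.
Define $\D_a^\red$ as the base change along $w$ of the zero section restricted to $D_a$, and let $i_a\colon (\D_a^\red)_\cl \hookrightarrow X_\cl$ be the inclusion.

\begin{apptheorem}
Suppose that the map $H^1(\bT_{X/\cA^m}|_{X_\cl}) \to \cL|_{X_\cl}$ induced by $w$ is surjective at every point where $t$ vanishes.
Then $X^\red$ and all $\D_a^\red$ are quasi-smooth, and
\[
[X]^\vir = [X^\red]^\vir + \sum_{a=1}^m r_a\, i_{a*}[\D_a^\red]^\vir .
\]
\end{apptheorem}

\begin{proof}
The hypersurface $\cN := \{tu = 0\} \subset \cA^m \times \bA^1$ is an l.c.i.\ quotient with fundamental cycle
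\[
[\cN] = [\cA^m \times \{0\}] + \sum_a r_a\, [D_a \times \bA^1].
\]
Use the Koszul algebras of Lemma~\ref{lem:node} over $k[t_1,\dots,t_m,u]$, with weights in $\bZ^m$.
The first component is presented by $\partial\eta = u$ and $\epsilon \mapsto t\eta$, as before.
The component $D_a \times \bA^1$ is presented by $\partial\zeta_a = t_a$ and $\epsilon \mapsto (t/t_a)\,u\,\zeta_a$, and this element vanishes at $u=0$.
Setting $u=0$ therefore gives a morphism $f\colon X \to L[-1] \to \cN$ under which the components have homotopy preimages $X^\red$ and $\D_a^\red$.

Lemma~\ref{lem:node}(2) holds over $\cA^m$ with the same proof, and $\bT_{X/\cA^m}$ has Tor-amplitude in $[0,1]$.
So the proof of Proposition~\ref{prop:qsmooth} shows that $f$ is quasi-smooth.
Apply $f^!$ to the formula for $[\cN]$ and use Lemma~\ref{lem:pullback}.
\end{proof}

\end{document}
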